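\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\M}{{\mathcal M}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf Sharp Estimates and Extrapolation\\ for Matrix Valued Paraproducts}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
{\bf Abstract } We show that the largest $L^2$ norm of a dyadic paraproduct whose $n\times n$ symbol lies in the unit ball of $L^\infty$, or of column BMO, is $\frac1\pi\log n+O(1)$. For an arbitrary noncommutative filtration, we prove that a paraproduct bounded on $L^p$ is bounded on $L^q$ whenever $1<q<p<\infty$. For $p\ge2$ the best constant has order $(q-1)^{-3/2}$ as $q\to1$. Weak type $(1,1)$ fails. For $n\times n$ dyadic symbols the loss has order exactly $\sqrt{\log (n+1)}$, and a dimension free substitute holds on $L\log^{1/2}L$. This answers two questions of T.~Mei.
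\end{quotation}

\section{Introduction}

Let $(\F_k)_{k\ge0}$ be the dyadic filtration of the circle $\T$, with conditional expectations $E_k$ and Rademacher functions $r_1,r_2,\dots$. Write $f_k=E_kf$, $d_kf=f_k-f_{k-1}$ and $|x|=(x^*x)^{1/2}$. A function $b$ with values in the $n\times n$ matrices $M_n$ defines the paraproduct
\begin{equation}\label{def}
\pi_b(f)=\sum_{k\ge1}d_kb\,f_{k-1}.
\end{equation}
We use the column BMO norm
\[
\|b\|_{BMO_c}=\sup_{m\ge0}\Big\|E_m\sum_{k>m}|d_kb|^2\Big\|_\infty^{1/2}\le\|b\|_{L^\infty(M_n)}.
\]
(Starting the sum at $k=m$, as in \cite{M1}, gives a larger, equivalent norm.) Let $\kappa_\infty(n)$ and $\kappa_{BMO}(n)$ be the suprema of $\|\pi_b\|_{L^2(\ell^2_n)\to L^2(\ell^2_n)}$ over the unit balls of $L^\infty(M_n)$ and of $BMO_c$.

Katz \cite{K} and Nazarov, Treil and Volberg \cite{NTV} obtained $\kappa_{BMO}(n)\le C\log(n+1)$. A lower bound of the same order is due to Nazarov, Pisier, Treil and Volberg \cite{NPTV}. Mei \cite[Theorem 1.1]{M1} then showed that even $\kappa_\infty(n)\ge c\log(n+1)$. These results determine both quantities up to a multiplicative constant. Our first theorem determines them up to an additive one.

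\begin{theorem}\label{A}
There is an absolute constant $C$ such that, for all $n\ge1$,
\[
\frac1\pi\log(2n+1)\le\kappa_\infty(n)\le\kappa_{BMO}(n)\le\frac1\pi\log n+C .
\]
\end{theorem}

We turn to the dependence on the exponent. Let $\M$ be a von Neumann algebra with a normal faithful tracial state $\tau$. Let $(\M_k)_{k\ge0}$ be an increasing sequence of von Neumann subalgebras generating $\M$, with trace preserving conditional expectations $E_k$. For $b\in L^1(\M)$, define $\pi_b$ by (\ref{def}) and put $\widetilde\pi_b(f)=\sum_kf_{k-1}d_kb$. We write $\|\pi_b\|_{p\to p}$ for the least $K$ such that all partial sums of (\ref{def}) have $L^p(\M)$ norm at most $K\|f\|_p$, for every $f\in\M$. The filtration is called regular if $\|a\|_\infty\le C\|E_{k-1}a\|_\infty$ for all $k$ and all positive $a\in\M_k$.

For regular filtrations, Mei \cite[Theorem 1.2]{M1} proved that joint boundedness of $\pi_b$ and $\widetilde\pi_b$ passes from $L^p$ to $L^q$ when $q>p$. He left the case $q<p$ open, and asked whether weak type $(1,1)$ holds. In \cite{M2} he treated all exponents for operator valued dyadic symbols, under the extra assumption that $b$ is in BMO as a Banach space valued function. Wei and Zhang \cite{WZ} extended this to $d$-adic filtrations. Hong, L\'opez-S\'anchez, Martell and Parcet \cite[Theorem C]{HLMP} gave another partial answer. For $L^2$ bounded paraproducts they split $f=f_c+f_r$ and estimate $\pi_b(f_c)$ and $\widetilde\pi_b(f_r)$ in $L^q$, $1<q<2$, and also in $L^{1,\infty}$ if the filtration is regular.

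We show that the exponent can always be lowered. No regularity, no splitting of $f$, and no assumption on $\widetilde\pi_b$ or on $b$ is needed. As usual, $q'=q/(q-1)$.

\begin{theorem}\label{B}
Let $1<q<p<\infty$. For every filtration and every $b$,
\[
\|\pi_b\|_{q\to q}\le C_{p,q}\|\pi_b\|_{p\to p}.
\]
If $p\ge2$, one can take $C_{p,q}=C(q')^{3/2}$ with $C$ absolute. For each such $p$ this order is optimal as $q\to1$, already for matrix valued dyadic paraproducts.
\end{theorem}

Together with Mei's theorem, this gives the whole range $1<p,q<\infty$ in his setting (Corollary \ref{cor}). The answer to the weak type question is negative, and we can measure the failure. Write $\tau(|x|>t)$ for $\tau(\chi_{(t,\infty)}(|x|))$ and $\|x\|_{1,\infty}=\sup_{t>0}t\,\tau(|x|>t)$. Let $L\log^\alpha L$ be the Orlicz space of the function $x\log^\alpha(e+x)$.

\begin{theorem}\label{C}
{\rm(i)} For every filtration and every $f\in\M$,
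\[
\|\pi_b(f)\|_{1,\infty}\le C\|\pi_b\|_{2\to2}\|f\|_{L\log^{1/2}L},
\]
and the exponent $1/2$ cannot be lowered.

{\rm(ii)} For $\M=L^\infty(\T)\otimes M_n$ with the dyadic filtration,
\[
\|\pi_b\|_{L^1\to L^{1,\infty}}\le C\sqrt{\log(n+1)}\,\|\pi_b\|_{2\to2}.
\]

{\rm(iii)} For every $n$ there is an $M_n$ valued $b$ such that $\|b\|_\infty$, $\|\pi_b\|_{2\to2}$ and $\|\widetilde\pi_b\|_{2\to2}$ are at most $4$, while $\|\pi_b\|_{L^1\to L^{1,\infty}}\ge c\sqrt{\log(n+1)}$.
\end{theorem}

Throughout, $c$ and $C$ are positive constants depending only on their subscripts.

\section{Proof of Theorem \ref{A}.}

Let $\Delta_m$ be the $m\times m$ matrix with entries $1$ on and above the diagonal and $0$ below. The matrix $(\Delta_m^*\Delta_m)^{-1}$ is a second difference matrix, and diagonalizing it gives the well known singular values
\begin{equation}\label{sv}
s_i(\Delta_m)=\Big(2\sin\frac{(2i-1)\pi}{4m+2}\Big)^{-1}\ge\frac{2m+1}{(2i-1)\pi},\qquad1\le i\le m .
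\end{equation}

\noindent{\bf The lower bound.} We use the test functions of \cite{M1} and keep track of the constant. Let $f=\sum_{i=1}^nr_ie_i$ and $g=\sum_{i=1}^nr_{i+1}e_i$, where $(e_i)$ is the basis of $\ell^2_n$. At every point, the matrix
\[
Z=\sum_kf_{k-1}(d_kg)^*=\sum_{i\le j}r_ir_{j+1}e_ie_j^*
\]
has the singular values of $\Delta_n$. Choose a unitary valued $b$ with $\tr(bZ)=\tr|Z|$. Since $\langle\pi_bf,g\rangle=\int\tr(bZ)$ and $\|f\|_2\|g\|_2=n$,
\[
\kappa_\infty(n)\ge\frac{2n+1}{\pi n}\sum_{i=1}^n\frac1{2i-1}\ge\frac1\pi\log(2n+1).
\]

\noindent{\bf The upper bound.} We first reparametrize $f$ so that it moves at unit speed, and then sample it about $n$ times in each dyadic block of time. The samples are handled by the factorization $\Delta_m=\Delta_m^{1/2}\Delta_m^{1/2}$, a known tool for triangular truncation and partial sums (see \cite{Be,FHU}). A chaining argument of Rademacher--Menshov type shows that the rest is bounded independently of $n$.

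Let $\|b\|_{BMO_c}\le1$ and put $\mu_k=|d_{k+1}b|^2$, which is $\F_k$-measurable. It suffices to prove, for every $N$ and every $\F_N$-measurable $f$ with values in $\ell^2_n$, that
\begin{equation}\label{goal}
\Big(\sum_{k<N}\int\langle\mu_kf_k,f_k\rangle\Big)^{1/2}\le\Big(\frac1\pi\log n+C\Big)\|f\|_2 .
\end{equation}
The mean $f_0$ contributes at most $|f_0|$, so assume $f_0=0$. Write $d_kf=r_kv_k(r_1,\dots,r_{k-1})$. By continuity and homogeneity, we may assume that all the lengths $|v_k|$, $k\le N$, are positive integers.

\medskip
\noindent{\it Step 1. Change of time.} Let $\eta_1,\eta_2,\dots$ be independent symmetric signs generating a filtration $(\G_t)$. Put $T_0=0$ and $X_0=0$. Suppose that $T_{k-1}$ and signs $\eps_1,\dots,\eps_{k-1}$ have been defined, and let $v=v_k(\eps_1,\dots,\eps_{k-1})$. Let $T_k$ be the first $t>T_{k-1}$ at which $\sum_{T_{k-1}<s\le t}\eta_s$ has modulus $|v|$, and let $\eps_k$ be the sign of this sum. Set
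\[
X_t-X_{t-1}=\eta_t\,v/|v|,\qquad T_{k-1}<t\le T_k .
\]
Keep $X$ constant after $T=T_N$. Each $\eps_k$ is a symmetric sign independent of $\G_{T_{k-1}}$. The martingale $X$ satisfies
\[
|X_t-X_{t-1}|=1_{\{t\le T\}},\qquad X_{T_k}=f_k(\eps),\qquad \E T=\E|X_T|^2=\|f\|_2^2 .
\]

The matrices $\sigma_t=\sum_{k<N}\mu_k(\eps)1_{\{T_k=t\}}$ are $\G_t$-measurable and vanish for $t\ge T$. Moreover $\E(\sum_{s\ge t}\sigma_s\,|\,\G_t)\le I$ for $t\ge1$. Indeed, on the event $\{T_{k-1}<t\le T_k\}\in\G_t$ the sum equals $\sum_{k\le i<N}\mu_i(\eps)$, whose conditional expectation given $\G_{T_k}$ is at most $I$.

For $\ell^2_n$ valued processes define the seminorm
\[
[x]=\Big(\sum_{t\ge1}\E\langle\sigma_tx_t,x_t\rangle\Big)^{1/2}.
\]
The left side of (\ref{goal}) is $[X]$. If the matrices $a_s\ge0$ are $\G_s$-measurable, interchanging the sums shows that
\begin{equation}\label{maj}
x_tx_t^*\le\sum_{s\le t}a_s\ \text{ on }\{t<T\}\text{ for all }t
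\quad\Longrightarrow\quad[x]^2\le\sum_s\E\tr a_s .
\end{equation}

Call $2^j\le t<2^{j+1}$ the $j$-th block. For $t$ in this block and $l\ge0$, let $t(l)$ be the largest multiple of $2^{\max(j-l,0)}$ not exceeding $t$, and put $X^l_t=X_{t(l)}$. Choose $L$ with $n\le2^L<2n$. Then
\begin{equation}\label{split}
[X]\le[X^0]+[X^L-X^0]+\sum_{l>L}[X^l-X^{l-1}].
\end{equation}

\noindent{\it Step 2. The first term.} The Burkholder--Gundy inequality for Hilbert space valued martingales gives $\E|X_t|^4\le C\,\E\min(T,t)^2$. Hence, by (\ref{maj}),
\begin{align*}
[X^0]^2&\le\sum_j\E|X_{2^j}|^21_{\{T>2^j\}}
\le\sum_j\big(2^{-j}\E|X_{2^j}|^4+2^j\PP(T>2^j)\big)\\
&\le C\,\E\sum_j2^{-j}\min(T,2^j)^2\le C\,\E T .
\end{align*}

\noindent{\it Step 3. The main term.} Let $c_i=4^{-i}\binom{2i}i$ be the Taylor coefficients of $(1-z)^{-1/2}$. Then $\sum_{i=0}^sc_ic_{s-i}=1$ for all $s$, and $c_i^2\le1/(\pi i)$ for $i\ge1$. Thus
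\[
\gamma:=\sum_{i<2^L}c_i^2\le\frac1\pi\log n+2 .
\]
Cut $[2^j,2^{j+1}]$ into $m=2^{\min(j,L)}$ equal intervals, and let $\delta_1,\dots,\delta_m$ be the increments of $X$ over them. The vector $y_i=\sum_{s\le i}c_{i-s}\delta_s$ is known at the end of the $i$-th interval. For $t$ in the $j$-th block, let $i$ be the number of these intervals completed by time $t$. Then
\[
x_t:=X_t^L-X_t^0=\sum_{s\le i}\delta_s=\sum_{s\le i}c_{i-s}y_s .
\]
By the Cauchy--Schwarz inequality, $x_tx_t^*\le\gamma\sum_{s\le i}y_sy_s^*$. By orthogonality of the increments, $\sum_s\E|y_s|^2\le\gamma\sum_s\E|\delta_s|^2$. Summing over the blocks in (\ref{maj}), we obtain
\[
[X^L-X^0]^2\le\gamma^2\,\E T .
\]

\noindent{\it Step 4. The remaining terms.} Fix $l>L$. On the $j$-th block, $X^l_t-X^{l-1}_t$ vanishes if $j<l$. If $j\ge l$, cut $[2^j,2^{j+1}]$ into $2^l$ equal intervals. Then $X^l_t-X^{l-1}_t$ is either zero or the increment $\delta$ of $X$ over one of them, completed by time $t$. Each such increment satisfies
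\[
\E|\delta|^4\le C4^{j-l}\PP(T>2^j),\qquad
\delta\delta^*\le\alpha_jI+\alpha_j^{-1}|\delta|^2\delta\delta^*,
\]
for any $\alpha_j>0$. In (\ref{maj}), place $\alpha_j1_{\{T>2^j\}}I$ at time $2^j$, and place $\alpha_j^{-1}|\delta|^2\delta\delta^*$ at the end of the interval of each $\delta$. With $\alpha_j=2^j(n2^l)^{-1/2}$ we get
\[
[X^l-X^{l-1}]^2\le\sum_j\PP(T>2^j)\Big(n\alpha_j+\frac{C4^j}{2^l\alpha_j}\Big)\le C(n2^{-l})^{1/2}\,\E T .
\]
Since $2^L\ge n$, the last sum in (\ref{split}) is at most $C(\E T)^{1/2}$. Therefore $[X]\le(\gamma+C)\|f\|_2$, which is (\ref{goal}). \qed

\section{Proof of Theorem \ref{B}.}

We prove the inequalities here. Their optimality comes from the example in Section 4. The $N$-th partial sum of (\ref{def}) is $\pi_{b_N}(f_N)$, and no final constant will depend on $N$. So we assume $\M=\M_N$. For an adapted sequence $x=(x_k)$, $x_k\in\M_k$, put
\[
\Pi_b(x)=\sum_{k=0}^{N-1}d_{k+1}b\;x_k .
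\]
For $a\in\M_j$ we have $(b-b_j)a=\pi_b(a)-E_j\pi_b(a)$. Hence
\begin{equation}\label{test}
\|(b-b_j)a\|_p\le2\|\pi_b\|_{p\to p}\|a\|_p ,
\end{equation}
and the factor $2$ can be dropped when $p=2$. Applying $E_{j+1}$ gives the same bound for $d_{j+1}b\,a$. If $q<p$, write $a=(w|a|^{q/p})|a|^{1-q/p}$ by polar decomposition. H\"older's inequality then gives the a priori estimate
\begin{equation}\label{apriori}
\|\pi_b\|_{q\to q}\le2N\|\pi_b\|_{p\to p}.
\end{equation}

The following supermartingales take the place of the Calder\'on--Zygmund decomposition.

\begin{lemma}\label{res}
Let $0\le f\in\M$ and $s>0$. Put
\[
u_k=f_k(s+f_k)^{-1},\qquad\delta=\tau\Big(\frac{f^2}{s(s+f)}\Big)\le\frac{\tau(f)}s .
\]
Then $u_k=E_ky-A_k$, where $0\le y\in\M$, the sequence $0=A_0\le A_1\le\dots\le A_N$ is adapted, and
\[
\tau(A_N)\le\delta,\qquad\|A_N\|_2^2\le2\delta,\qquad\tau(y)\le\tau(f)/s,\qquad\|y\|_2^2\le6\delta .
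\]
\end{lemma}

\noindent{\bf Proof.} The function $x/(s+x)$ is operator concave, so $a_k=u_{k-1}-E_{k-1}u_k$ is a positive element of $\M_{k-1}$. Put $A_k=\sum_{j\le k}a_j$ and $y=u_N+A_N$. Then $u_k+A_k=E_ky$ and $\tau(y)=\tau(u_0)\le\tau(f)/s$. Consequently $\tau(A_N)\le\tau(f/s-u_N)=\delta$. As $0\le u_k\le1$,
\[
\tau(A_N^2)\le2\sum_j\tau\Big(a_j\sum_{k\ge j}a_k\Big)=2\sum_j\tau\big(a_j(u_{j-1}-E_{j-1}u_N)\big)\le2\tau(A_N).
\]
Finally $\|u_N\|_2^2\le\delta$, and $(1+\sqrt2)^2\le6$. \qed

\medskip
Boundedness of $\pi_b$ controls the martingale part of $u$. The next lemma controls the increasing part. It is not immediate, because $A_k\le A_N$ does not imply $A_k^2\le A_N^2$. When $\|\pi_b\|_{2\to2}\le1$ we write
\[
\mu_k=E_k|d_{k+1}b|^2,\qquad\nu_k=E_k\sum_{j\ge k}\mu_j=E_k|b-b_k|^2 .
\]
Then $0\le\nu_k\le1$ by (\ref{test}), $\mu_N=\nu_N=0$, and $\|\Pi_b(x)\|_2^2=\sum_k\tau(\mu_kx_kx_k^*)$.

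\begin{lemma}\label{inc}
If $\|\pi_b\|_{2\to2}\le1$ and $0=A_0\le\dots\le A_N$ is adapted, then $\|\Pi_b(A)\|_2^2\le2\|A_N\|_2^2$.
\end{lemma}

\noindent{\bf Proof.} Let $Q=\sum_k\tau(\mu_kA_k^2)$, $a_k=A_k-A_{k-1}$ and $B_k=A_k+A_{k-1}$. Sum by parts, and apply the Cauchy--Schwarz inequality to the products $(a_k^{1/2}\nu_kB_k^{1/2})(B_k^{1/2}a_k^{1/2})$:
\begin{align*}
Q&=\sum_{k\ge1}\tau\big(\nu_k(A_k^2-A_{k-1}^2)\big)=\operatorname{Re}\sum_{k\ge1}\tau(\nu_kB_ka_k)\\
&\le\Big(\sum_{k\ge1}\tau(\nu_kB_k\nu_ka_k)\Big)^{1/2}\Big(\sum_{k\ge1}\tau(B_ka_k)\Big)^{1/2}.
\end{align*}
The last sum telescopes to $\|A_N\|_2^2$. The other one equals
\[
\sum_{k\ge1}\big(\tau((\nu_kA_k)^2)-\tau((\nu_kA_{k-1})^2)\big)
=\sum_{k<N}\big(\tau((\nu_kA_k)^2)-\tau((\nu_{k+1}A_k)^2)\big).
\]
Since $E_k\nu_{k+1}=\nu_k-\mu_k$ and $E_k$ contracts $L^2$,
\begin{align*}
\tau((\nu_{k+1}A_k)^2)&=\|A_k^{1/2}\nu_{k+1}A_k^{1/2}\|_2^2\ge\|A_k^{1/2}(\nu_k-\mu_k)A_k^{1/2}\|_2^2\\
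&\ge\tau((\nu_kA_k)^2)-2\tau(\mu_kA_k\nu_kA_k)\ge\tau((\nu_kA_k)^2)-2\tau(\mu_kA_k^2).
\end{align*}
Thus $Q\le(2Q)^{1/2}\|A_N\|_2$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{B} for $p\ge2$.} Suppose first that $\|\pi_b\|_{2\to2}\le1$ and $1<q<2$. It suffices to consider $0\le f\in\M$. The two lemmas give $\|\Pi_b(u)\|_2\le(\sqrt6+2)\sqrt\delta$. So, for all $s>0$,
\begin{equation}\label{key}
\sum_k\tau\Big(\mu_k\frac{f_k^2}{(s+f_k)^2}\Big)\le20\,\tau\Big(\frac{f^2}{s(s+f)}\Big).
\end{equation}
Integrate this against $s^{q-1}ds$. Since
\[
\int_0^\infty\frac{x^2s^{q-1}ds}{(s+x)^2}=\Gamma(q)\Gamma(2-q)x^q,\qquad
\int_0^\infty\frac{x^2s^{q-2}ds}{s+x}=\Gamma(q-1)\Gamma(2-q)x^q,
\]
we find
\begin{equation}\label{power}
\sum_k\tau(\mu_kf_k^q)\le\frac{20}{q-1}\|f\|_q^q .
\end{equation}

Junge's Doob inequality (\cite{J}; see \cite{JX} for the constant) provides $a\in L^q(\M)$ with $f_k\le a$ for all $k$ and $\|a\|_q\le C(q-1)^{-2}\|f\|_q$. By operator monotonicity $f_k^{2-q}\le a^{2-q}$. Hence $f_k=f_k^{q/2}z_ka^{1-q/2}$ with contractions $z_k\in\M$. H\"older's inequality and (\ref{power}) give
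\begin{equation}\label{col}
\Big\|\sum_kf_k\mu_kf_k\Big\|_{q/2}\le\|a\|_q^{2-q}\sum_k\tau(\mu_kf_k^q)\le\frac C{(q-1)^3}\|f\|_q^2 .
\end{equation}

It remains to bound $x=\pi_b(f)$ by its conditioned square function, uniformly in $q$. We recall the standard argument (cf.\ \cite{PX}). For $\eps>0$ let $S_k=(\eps+\sum_{j<k}f_j\mu_jf_j)^{1/2}$, so that $S_k^2-S_{k-1}^2=E_{k-1}|d_kx|^2$. Put $w_0=0$ and $w_k=S_k^{2-q}\in\M_{k-1}$ for $k\ge1$. This sequence increases. For $h\in\M$,
\[
|\tau(h^*x)|^2\le\sum_{k\ge1}\tau(|d_kx|^2w_k^{-1})\;\sum_{k\ge1}\tau(|d_kh|^2w_k).
\]
The first factor is $\sum_k\tau((S_k^2-S_{k-1}^2)S_k^{q-2})$, which is at most $\frac2q\tau(S_N^q)$ by concavity of $v\mapsto\tau(v^{q/2})$. The second is
\[
\sum_{j\ge1}\tau\big((w_j-w_{j-1})E_{j-1}|h-h_{j-1}|^2\big)\le\tau(w_N|h|^2)\le\|S_N\|_q^{2-q}\|h\|_{q'}^2 .
\]
So $\|x\|_q^2\le2\|S_N\|_q^2$. Letting $\eps\to0$ and using (\ref{col}), we conclude that
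\begin{equation}\label{two}
\|\pi_b\|_{q\to q}\le C(q')^{3/2}\|\pi_b\|_{2\to2},\qquad1<q<2 .
\end{equation}

Now let $p>2$ and $\|\pi_b\|_{p\to p}<\infty$. Interpolating between $L^{4/3}$ and $L^p$ and using (\ref{two}), we get
\[
\|\pi_b\|_{2\to2}\le(C\|\pi_b\|_{2\to2})^{1-\theta}\|\pi_b\|_{p\to p}^\theta
\]
with $\theta\ge1/3$. The left side is finite by (\ref{apriori}), so $\|\pi_b\|_{2\to2}\le C\|\pi_b\|_{p\to p}$. The result follows from (\ref{two}) if $q<2$, and by interpolation if $2\le q<p$. \qed

\medskip
For $p<2$ the symbol need not lie in $L^2$, and we need two more lemmas.

\begin{lemma}\label{bil}
Let $1<q,r,t<\infty$ and $1/q=1/r+1/t$. Then $\|\pi_G(f)\|_q\le C_{q,r}\|G\|_r\|f\|_t$.
\end{lemma}

\noindent{\bf Proof.} For signs $\eps=(\eps_k)$ write $x^\eps=\sum_{k\ge1}\eps_kd_kx$. Pisier and Xu \cite{PX} proved that $\|x^\eps\|_r\le C_r\|x\|_r$ for $1<r<\infty$. Let $\eps,\eps'$ be independent sequences of random signs. Since $f_{k-1}=E_kf-d_kf$, we have for $h\in\M$
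\begin{align*}
\tau(h\,\pi_G(f))&=\sum_k\tau(d_kh\,d_kG\,f)-\sum_k\tau(d_kh\,d_kG\,d_kf)\\
&=\E\,\tau(h^\eps G^\eps f)-\E\,\tau(h^\eps G^{\eps\eps'}f^{\eps'}).
\end{align*}
Apply H\"older's inequality with exponents $q',r,t$. \qed

\begin{lemma}\label{incp}
Let $1<p<2$ and $\|\pi_b\|_{p\to p}\le1$. Let $0=A_0\le\dots\le A_N$ be adapted. If $1\le\rho\le2$ and $\frac1r=\frac1p+\frac1{\rho p'}$, then
\[
\|\Pi_b(A)\|_r\le2\|A_N\|_1^{1/p}\|A_N\|_\rho^{1/p'}.
\]
\end{lemma}

\noindent{\bf Proof.} Put $a_j=A_j-A_{j-1}$. By approximation we may assume that each $a_j$ is invertible. Consider the analytic family $R_z((x_j))=\sum_jx_ja_j^{z/2}$. For $\operatorname{Re}z=0$ it is a contraction from $\ell^1(L^1)$ to $L^1$. For $\operatorname{Re}z=1$, view the sum as a row times a column. H\"older's inequality shows that $R_z$ maps $\ell^2(L^2)$ to $L^{2\rho/(\rho+1)}$ with norm at most $\|A_N\|_\rho^{1/2}$. Interpolation at $z=2/p'$ gives
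\[
\Big\|\sum_jx_ja_j^{1/p'}\Big\|_r\le\Big(\sum_j\|x_j\|_p^p\Big)^{1/p}\|A_N\|_\rho^{1/p'}.
\]
Take $x_j=(b-b_j)a_j^{1/p}$. The sum on the left is then $\Pi_b(A)$, and $\|x_j\|_p^p\le2^p\tau(a_j)$ by (\ref{test}). \qed

\medskip
\noindent{\bf Proof of Theorem \ref{B} for $p<2$.} Let $\|\pi_b\|_{p\to p}\le1$, and define $r_0\in(1,p)$ by $r_0'=2p'$. Fix $1<q<r_0$. Let $K$ be the best constant such that $\|\pi_b(P)\|_q\le K\tau(P)^{1/q}$ for all projections $P\in\M$. It is finite by (\ref{apriori}). For $0\le y\in\M$, the formula $y=\int_0^\infty\chi_{(t,\infty)}(y)\,dt$ gives
\begin{equation}\label{layer}
\|\pi_b(y)\|_q\le K\int_0^\infty\tau(y>t)^{1/q}dt .
\end{equation}

Apply Lemma \ref{res} to a projection $f$, with $s$ to be chosen. Put $\beta=\tau(f)/s$, $G=\pi_b(y)$ and $H=\Pi_b(A)$, so that $d_{k+1}(G-H)=d_{k+1}b\,u_k$. The identity $f_k=su_k+u_kf_k$ yields
\begin{equation}\label{id}
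\pi_b(f)=sG-sH+\pi_G(f)-\pi_H(f).
\end{equation}
We have $\tau(y>t)\le\min(\beta/t,6\beta/t^2)$. Since $1<q<p<2$, this and (\ref{layer}) imply
\[
\|G\|_q\le C_qK\beta^{1/q},\qquad\|G\|_p\le\|y\|_p\le C_p\beta^{1/p}.
\]
Also $\|A_N\|_\rho^\rho\le2\beta$ for $1\le\rho\le2$. By Lemma \ref{incp}, $\|H\|_r\le4\beta^{1/r}$ for $1\le r\le r_0$. Estimate the last two terms of (\ref{id}) by Lemma \ref{bil}, with $r=p$ and $r=r_0$ respectively. Dividing by $\tau(f)^{1/q}$ and taking the supremum over $f$, we obtain
\[
K\le C_qs^{1/q'}K+4s^{1/q'}+C_{p,q}\big(s^{-1/p}+s^{-1/r_0}\big).
\]
Choose $s$ with $C_qs^{1/q'}=1/2$. Then $K\le C_{p,q}$.

By (\ref{layer}), $\pi_b$ maps the Lorentz space $L^{q,1}(\M)$ to $L^q(\M)$ with norm at most $C_{p,q}$. Real interpolation with the $L^p$ bound (see \cite{PX2}) gives the theorem for every exponent in $(q,p)$. Since $q$ may be taken arbitrarily close to $1$, the proof is finished. \qed

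\begin{corollary}\label{cor}
{\rm(i)} For a regular filtration, the quantities
\[
\max\{\|\pi_b\|_{p\to p},\|\widetilde\pi_b\|_{p\to p}\},\qquad1<p<\infty,
\]
are mutually equivalent. The constants depend only on the exponents and the regularity constant.

{\rm(ii)} Let $\M=L^\infty(\T)\overline\otimes\N$ with the dyadic filtration, where $\N$ has a normal faithful tracial state. Then $c_p\|\pi_b\|_{2\to2}\le\|\pi_b\|_{p\to p}\le C_p\|\pi_b\|_{2\to2}$ for $1<p<2$.
\end{corollary}

\noindent{\bf Proof.} Since $\widetilde\pi_b(f)=\pi_{b^*}(f^*)^*$, Theorem \ref{B} applies to $\widetilde\pi_b$ too. This gives one direction of (i). The other is the estimate proved in \cite[Theorem 1.2]{M1}.

In (ii) only the first inequality remains. Let $\|\pi_b\|_{p\to p}\le1$. We may assume $b=b_N$ and $b_0=0$. By (\ref{test}), the values of $b$ then lie in $\N$. Let $\varphi$ be a pure state of $\N$, with GNS representation $\Lambda$ on $\mathcal H$. The excision theorem \cite[Proposition 2.2]{AAP} gives a net of positive norm one elements $a_i$ with $\|a_i(x-\varphi(x))a_i\|\to0$ for all $x\in\N$. The nonzero projections $P_i=\chi_{[1/2,1]}(a_i)$ have the same property, so
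\[
\|xP_i\|_p/\|P_i\|_p\longrightarrow\varphi(x^*x)^{1/2}.
\]
For dyadic step functions $f$ we have $\pi_b(fP_i)=\pi_b(f)P_i$. Passing to the limit, we see that $\pi_{\Lambda(b)}$ is a contraction on $L^p(\T;\mathcal H)$.

Its adjoint $g\mapsto\sum_kE_{k-1}(\Lambda(d_kb)^*d_kg)$ is therefore a contraction on $L^{p'}(\T;\mathcal H)$. It maps a mean zero function supported in a dyadic interval to a function supported in that interval. The classical Calder\'on--Zygmund decomposition and Marcinkiewicz interpolation bound it on $L^2(\T;\mathcal H)$ by $C_p$. Finally, on $\F_N$-measurable functions $\pi_b$ is left multiplication by a finite matrix over $\N$, and $\|\pi_b\|_{2\to2}$ is the $C^*$-norm of this matrix. That norm is the supremum of its norms in the representations $\Lambda$. \qed

\medskip
Part (ii) does not extend to $p>2$. For $b=\sum_{k\le n}r_ke_1e_k^*$ we have $\mu_{k-1}=e_ke_k^*$, whence $\|\pi_b\|_{2\to2}\le1$, while $\|\pi_b(1)\|_p/\|1\|_p=n^{1/2-1/p}$. So, in the setting of (ii), the BMO assumption of \cite{M2} is unnecessary for passing from $L^p$ to $L^q$ with $q\le\max(p,2)$, but it cannot be dropped altogether.

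\section{Proof of Theorem \ref{C} and Optimality.}

For (i) and (ii) we may assume that $\M=\M_N$, $\|\pi_b\|_{2\to2}\le1$ and $0\le f\in\M$. Integrating (\ref{key}) over $s>\lambda$ gives, for every $0\le h\in\M$,
\begin{equation}\label{log}
\sum_k\tau\Big(\mu_k\frac{h_k^2}{\lambda+h_k}\Big)\le20\,\tau\big(h\log(1+h/\lambda)\big).
\end{equation}
Given $0\le F\in\M$ and $\lambda>0$, Cuculescu's theorem \cite{Cu} provides decreasing projections $P_k\in\M_k$ with $P_kF_kP_k\le\lambda$ and $\tau(1-P_N)\le\tau(F)/\lambda$. As in \cite{HLMP}, we multiply by the last projection on the right: $\pi_b(f)P_N=\Pi_b((f_kP_k)_k)P_N$. Chebyshev's inequality gives
\begin{equation}\label{cheb}
\tau(|\pi_b(f)|>t)\le\frac{\tau(F)}\lambda+\frac1{t^2}\sum_k\tau(\mu_kf_kP_kf_k).
\end{equation}

\noindent{\bf Proof of the inequality in (i).} Take $\lambda=t$, $F=f\log^{1/2}(e+f)$ and $h=f\log^{-1/2}(e+f)$. The matrix $\left(\begin{smallmatrix}h&f\\f&F\end{smallmatrix}\right)$ is positive. Applying $E_k$ and compressing by $\operatorname{diag}(1,P_k)$, we see that $\left(\begin{smallmatrix}h_k&f_kP_k\\P_kf_k&t\end{smallmatrix}\right)\ge0$. Hence
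\[
f_kP_kf_k\le th_k\le t\Big(1+\frac{h_k^2}{1+h_k}\Big).
\]
We have $\sum_k\tau(\mu_k)\le1$ and $h\log(1+h)\le F$. So (\ref{log}) and (\ref{cheb}) give $t\,\tau(|\pi_b(f)|>t)\le1+21\tau(F)$. The inequality follows by homogeneity. \qed

\medskip
\noindent{\bf Proof of (ii).} Here $\tau=\frac1n\int\tr$, and we may assume $\|f\|_1\le t$. Let $g$ be the martingale $f$ stopped when $\tr f_k$ first exceeds $nt$. Then $0\le g\le2nt$ and $\|g\|_1=\|f\|_1$. Also $\pi_b(f)=\pi_b(g)$ outside a subset of $\T$ of measure at most $\|f\|_1/t$.

Apply (\ref{cheb}) to $g$, with $F=g$. From $P_k(\lambda+g_k)P_k\le2\lambda$ we get $P_k\le2\lambda(\lambda+g_k)^{-1}$, and so $g_kP_kg_k\le2\lambda g_k^2(\lambda+g_k)^{-1}$. By (\ref{log}),
\[
t\,\tau(|\pi_b(f)|>t)\le\Big(1+\frac t\lambda+\frac{40\lambda}t\log\Big(1+\frac{2nt}\lambda\Big)\Big)\|f\|_1 .
\]
Choose $\lambda=t/\sqrt{\log(n+1)}$. \qed

\medskip
One example gives all the lower bounds. It repeats the triangular matrix of Section 2 at each stage of a double or nothing game. Rescaling the trace does not affect norms $L^q\to L^q$ or $L^1\to L^{1,\infty}$, so we compute with $\int\tr$.

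Fix $J\ge2$, and put $m=2^J$ and $n=Jm$. Write $\ell^2_n=H_0\oplus\dots\oplus H_{J-1}$, where $H_j$ has orthonormal basis $e_{j,1},\dots,e_{j,m}$. Divide the first $J(m+1)$ Rademacher functions into consecutive stages $j=0,\dots,J-1$, and call those of stage $j$, in order, $\eps_{j,1},\dots,\eps_{j,m},\theta_j$. The set $\Omega_j=\{\theta_0=\dots=\theta_{j-1}=1\}$ has measure $2^{-j}$.

We define two $\ell^2_n$ valued martingales $U,V$ starting at $0$. During stage $j$ they move only on $\Omega_j$. There, their increments at step $i\le m$ are
\[
\frac1{\sqrt m}\,\eps_{j,i}e_{j,i}\quad\text{for }U,\qquad
\frac{2^j}{\sqrt{mJ}}\,\eps_{j,i}e_{j,i}\quad\text{for }V.
\]
At the last step of the stage, $U$ is multiplied by $1-\theta_j$ and $V$ by $1+\theta_j$. In particular $U$ restarts from $0$ on $\Omega_{j+1}$, and its increments during stage $j$ lie in $H_j$. The final values satisfy $|U|\le2$ and $|V|=2^J1_{\Omega_J}$.

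Fix a unit vector $\xi$, and set $b=U\xi^*$ and $f=\xi V^*$. Then
\[
\|b\|_\infty\le2,\qquad\|f\|_q=2^{J/q'},\qquad\pi_b(f)=\sum_kd_kU\,V_{k-1}^* .
\]
We have $\|d_kb\|_{M_n}=|d_kU|$ and $E_l\sum_{k>l}|d_kU|^2\le4$ for all $l$. So the scalar dyadic Carleson embedding theorem, whose constant is $4$, gives
\[
\|\pi_b\|_{2\to2}\le4,\qquad\|\widetilde\pi_b\|_{2\to2}\le4 .
\]
By Corollary \ref{cor}(i), both operators have norm at most $C_p$ on every $L^p$, $1<p<\infty$.

The set $\Omega_j\setminus\Omega_{j+1}$ has measure $2^{-j-1}$. On it, the compression of $\pi_b(f)$ to $H_j$ has the matrix
\[
\frac{2^j}{m\sqrt J}\big(1_{\{l<i\}}+1\big)_{i,l}=\frac{2^j}{m\sqrt J}\big((2)_{i,l}-\Delta_m\big)
\]
in the basis $(\eps_{j,i}e_{j,i})_i$. The constant matrix $(2)_{i,l}$ has rank one, so (\ref{sv}) implies
\begin{equation}\label{low}
s_{i-1}(\pi_b(f))\ge\frac{2^j}{\pi i\sqrt J}\qquad\text{on }\Omega_j\setminus\Omega_{j+1},\quad2\le i\le m .
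\end{equation}

\noindent{\bf Proof of (iii) and optimality in (i).} By (\ref{low}), at least $2^j-1$ singular values of $\pi_b(f)$ exceed $1/(4\sqrt J)$ on $\Omega_j\setminus\Omega_{j+1}$. For $J\ge4$ it follows that
\begin{equation}\label{weaklow}
\|\pi_b(f)\|_{1,\infty}\ge\frac1{4\sqrt J}\sum_{j<J}\frac{2^j-1}{2^{j+1}}\ge\frac{\sqrt J}{16}=\frac{\sqrt J}{16}\|f\|_1 .
\end{equation}
For a general $n\ge64$, take the largest $J$ with $J2^J\le n$ and pad the matrices with zeros. For $n<64$, take $b=r_1I$. This proves (iii).

With the normalized trace, $\|f\|_\infty/\|f\|_1=J4^J$. Hence $\|f\|_{L\log^\alpha L}\le CJ^\alpha\|f\|_1$ for $0\le\alpha\le1$. So (\ref{weaklow}) rules out every $\alpha<1/2$ in (i). \qed

\medskip
\noindent{\bf Optimality in Theorem \ref{B}.} Let $1<q\le2$ and $J=\lceil q'\rceil$. Then $\|f\|_q\le4$ and $m^{q-1}\le8$. By (\ref{low}),
\[
\|\pi_b(f)\|_q^q\ge\sum_{j<J}\frac{2^{jq}}{2^{j+1}(\pi\sqrt J)^q}\sum_{i=2}^m\frac1{i^q}\ge cJ^{2-q/2}.
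\]
Thus $\|\pi_b\|_{q\to q}\ge cJ^{3/2-2/q'}\ge c(q')^{3/2}$, whereas $\|\pi_b\|_{p\to p}\le C_p$. \qed

\begin{corollary}
There are a finite von Neumann algebra $\M$, a regular filtration and $b\in\M$ such that $\pi_b$ and $\widetilde\pi_b$ are bounded on $L^p(\M)$ for all $1<p<\infty$, but $\pi_b$ is not of weak type $(1,1)$.
\end{corollary}

\noindent{\bf Proof.} Give $\bigoplus_{J\ge4}M_{J2^J}$ a normal faithful tracial state, and take the direct sum of the dyadic symbols above. Then use (\ref{weaklow}). \qed

\medskip
The question in \cite{M1} is phrased with two-sided compressions. If $P$ is a projection and $\|PxP\|_\infty\le t$, then $\tau(|x|>t)\le2\tau(1-P)$. So the corollary answers it in that form as well.

\medskip
{\bf Question.} For fixed $p<2$ and arbitrary filtrations, is the best constant in Theorem \ref{B} still $O((q')^{3/2})$ as $q\to1$? This holds in the two settings of Corollary \ref{cor}, by (\ref{two}). Our general argument for $p<2$ gives a larger constant.

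\end{document}
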